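\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Kp}{K_5^{\perp}}
\newcommand{\F}{\mathbb{F}}

\title{Local Girth Choosability with Contracted Cycles\\ and Excluded Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Postle and Smith-Roberge proved that a planar graph can be coloured from any lists in which each vertex $v$ has at least $\max\{3,8-g(v)\}$ colours, where $g(v)$ is the length of a shortest cycle through $v$. We strengthen this theorem in two ways. First, we shorten the lists, by showing that girth may be measured after contracting suitable subgraphs. For instance, the vertices of a triangle or $4$-cycle need only three colours if every other cycle meeting it has at least five edges that lie in no cycle of length at most four. Second, we replace planarity by the exclusion of a single minor that contains both $K_5$ and $K_{3,3}$ as minors. The theorem therefore holds for $K_t$-minor-free graphs precisely when $t\le5$. Both improvements hold in the Alon--Tarsi setting. The second also holds for weak degeneracy, and so extends a theorem of Davies and Smith-Roberge.
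\end{abstract}

\section{Introduction}

\subsection{Context and Main Result}

Graphs in this paper are finite and simple. A \emph{list assignment} $L$ gives each vertex $v$ of a graph a set $L(v)$ of colours. An \emph{$L$-colouring} picks a colour from each list so that adjacent vertices receive different colours. For a function $\ell$ on the vertices, the graph is \emph{$\ell$-choosable} if it has an $L$-colouring whenever $|L(v)|\ge\ell(v)$ for all $v$.

Neither the Four Colour Theorem nor Gr\"otzsch's Theorem survives the passage to lists, as Voigt showed \cite{V93,V95}. Their places are taken by two results of Thomassen.

\begin{thm}[Thomassen \cite{T94,T95}]
Planar graphs are $5$-choosable, and planar graphs of girth at least five are $3$-choosable.
\end{thm}

In 2022, Postle and Smith-Roberge merged these statements by letting the size of a list depend on the cycles through its vertex.

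\begin{definition}
The \emph{girth} $g_G(v)$ of a vertex $v$ is the least length of a cycle of $G$ through $v$, or $\infty$ if there is no such cycle. We write $\ell_G(v)=\max\{3,8-g_G(v)\}$.
\end{definition}

\begin{thm}[Postle and Smith-Roberge \cite{PS}]\label{ps}
Every planar graph $G$ is $\ell_G$-choosable.
\end{thm}

Davies and Smith-Roberge \cite{DS} later proved that every planar graph $G$ is \emph{weakly $(\ell_G-1)$-degenerate}. This notion, due to Bernshteyn and Lee \cite{BL} and recalled in Subsection \ref{prelim}, relaxes ordinary degeneracy and still bounds the correspondence and Alon--Tarsi numbers \cite{BL,ZZZ}. Their theorem strengthens the conclusion of Theorem \ref{ps}, but keeps its class of graphs and its list sizes. We improve both of these.

We begin with the class. Let $\Kp$ be the graph obtained from $K_{3,3}$ by adding one edge inside each side. Equivalently, it is obtained from $K_5$ by splitting a vertex into two adjacent vertices of degree three. A graph with no $K_5$ minor, or with no $K_{3,3}$ minor, has no $\Kp$ minor.

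\begin{thm}\label{class}
Let $G$ be a graph that has no $\Kp$ minor, or that can be drawn in the plane with at most one crossing. If $f\ge\ell_G-1$, then $G$ is weakly $f$-degenerate.
\end{thm}

For complete and for balanced complete bipartite excluded minors, this is the whole range. Indeed, $K_{4,256}$ has no $K_6$ minor, and it is not $4$-choosable although all of its vertices have girth four. Likewise $K_6$ has no $K_{4,4}$ minor and is not $5$-choosable.

To describe the shorter lists, we need one more definition.

\begin{definition}\label{part}
Let $q\in\{3,4,5\}$. A partition $\cP$ of $V(G)$ is a \emph{$q$-partition} if the following hold.
\begin{enumerate}[(P1)]
\item Every part induces a weakly $(q-1)$-degenerate graph (for example, a $(q-1)$-degenerate graph).
\item At most one edge joins any two parts. We write $G/\cP$ for the graph on the parts in which two parts are adjacent when an edge joins them.
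\item Every part with more than one vertex has girth at least $8-q$ as a vertex of $G/\cP$.
\end{enumerate}
We set $\ell_\cP(v)=\ell_{G/\cP}(\{v\})$ if $\{v\}\in\cP$, and $\ell_\cP(v)=q$ otherwise.
\end{definition}

The \emph{graph polynomial} of $G$ is $P_G=\prod_{uv\in E(G)}(x_u-x_v)$, defined up to sign. The graph is \emph{$\ell$-Alon--Tarsi} if $P_G$ has a monomial with nonzero coefficient in which every $x_v$ has exponent less than $\ell(v)$. Such a graph is $\ell$-choosable \cite{AT}, even in the online sense \cite{Sch}. Our main result is as follows.

\begin{thm}\label{main}
Let $q\in\{3,4,5\}$, and let $\cP$ be a $q$-partition of a graph $G$. If $G/\cP$ has no $\Kp$ minor, or can be drawn with at most one crossing, then $G$ is $\ell_\cP$-Alon--Tarsi. In particular, $G$ is $\ell_\cP$-choosable.
\end{thm}

Theorem \ref{ps} is the case in which $G$ is planar and all parts are singletons. To illustrate the gain, call a cycle \emph{short} if it has length at most four, and call an edge \emph{long} if it lies in no short cycle. A \emph{cluster} is a component of the union of the short cycles. A cluster $K$ is \emph{isolated} if every cycle that meets $K$ without being contained in $K$ has at least five long edges. For example, a triangle is an isolated cluster if it is at distance at least three from all other short cycles and shares no edge with a $5$-cycle.

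\begin{cor}\label{clusters}
Let $G$ be a planar graph, or more generally a graph with no $\Kp$ minor, and let $q\in\{3,4\}$. Let $\ell(v)=q$ if $v$ lies in a $(q-1)$-degenerate isolated cluster, and let $\ell(v)=\ell_G(v)$ otherwise. Then $G$ is $\ell$-choosable.
\end{cor}

Taking $q=3$, we may ignore all isolated triangles and $4$-cycles in Theorem \ref{ps}, however many there are and whatever the rest of the graph looks like. On such triangles the lists shrink from five colours to three.

Several earlier theorems allow smaller lists on short cycles, under a hypothesis on the entire graph. Planar graphs are $3$-choosable if their short cycles are far apart \cite{D}, or if they have no $4$- or $5$-cycles and their triangles are at distance at least four \cite{MRW}. So are triangle-free planar graphs in which no $4$-cycle shares an edge with another cycle of length at most five \cite{DLS}. Hu and Zhu \cite{HZ} proved that in a triangle-free planar graph, lists of size four can be cut to size three on any independent set. Deng and Zhu \cite{DZ} recently proved that planar graphs without adjacent triangles are $4$-Alon--Tarsi. None of these results applies to a graph with a triangulated region. As for the class of graphs, the constant bound five was known for $K_5$-minor-free graphs \cite{Sk,AKO} and, for choosability, for graphs with two crossings \cite{DLS2}.

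Our proofs are short because the peeling argument for plane graphs is imported from \cite{DS}. Theorem \ref{class} follows the usual route through Wagner's theorem, as in \cite{Sk}. Since adding an edge may lower girths, however, we must precolour three vertices that need not be adjacent. We do this by deleting one of them and joining the other two by a new path of length three. The shorter lists come from a contraction lemma for graph polynomials in characteristic $p$. This lemma is analogous to the contraction of group-connected subgraphs in the theory of flows \cite{JLPT}. Vertex identification was brought into list colouring by Dvo\v{r}\'ak and Postle \cite{DP}, and Deng and Zhu \cite{DZ} use it for graph polynomials at vertices of small degree. The lemma here has no condition on degrees.

Two natural statements remain beyond these methods, and we prove neither. The first is that Theorem \ref{class} holds for graphs with no minor isomorphic to $K_6$ minus an edge. The second is that in Theorem \ref{ps}, five colours are needed only at the ends of edges that lie in two triangles. We also make no claim about Theorem \ref{main} for correspondence colouring when $\cP$ has a part with more than one vertex.

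\subsection{Preliminaries and Technical Result}\label{prelim}

Let $f\colon V(G)\to\mathbb{Z}_{\ge0}$. The operation $\mathsf{Del}(v)$ removes $v$ and lowers $f$ by one at each neighbour of $v$. If $w$ is a neighbour of $v$ with $f(v)>f(w)$, the operation $\mathsf{DelSave}(v,w)$ does the same but leaves $f(w)$ unchanged. An operation is \emph{legal} if no value becomes negative. The graph is \emph{weakly $f$-degenerate} if some sequence of legal operations removes all of its vertices.

We call $f$ a \emph{local girth function} for $G$ if $f\ge\ell_G-1$. Such a function restricts to a local girth function for every subgraph. A set $B\subseteq V(G)$ is \emph{reducible} if the function $f(v)-|N_G(v)\setminus B|$ is nonnegative on $B$ and $G[B]$ is weakly degenerate with respect to it.

We use the following case of the inductive theorem of Davies and Smith-Roberge, in which their set $B$ is empty and their precoloured path has four vertices.

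\begin{thm}[Davies and Smith-Roberge {\cite[Section 2]{DS}}]\label{ds}
Let $J$ be a plane graph, and let $P=p_1p_2p_3p_4$ be an induced path in its outer face boundary such that $p_2$ and $p_3$ have girth at least five. Let $A$ be an independent set of vertices of girth at least five on the outer face, disjoint from $P$. Let $h$ be a function on $V(J)\setminus V(P)$ such that
\begin{itemize}
\item $h(v)=1$ for all $v\in A$;
\item $h(v)\ge2$ for every other vertex $v$ on the outer face, and $h(v)\ge3$ if in addition $g_J(v)=3$; and
\item $h(v)\ge\ell_J(v)-1$ for every vertex $v$ not on the outer face.
\end{itemize}
If no vertex of $A$ is adjacent to both $p_1$ and $p_4$, then $V(J)\setminus V(P)$ is reducible with respect to $h$.
\end{thm}

Let $V_8$ be the graph obtained from a cycle $w_0w_1\dots w_7$ by adding the four \emph{rungs} $w_iw_{i+4}$. Let $\cW$ be the class of graphs that can be built from planar graphs, $K_5$ and $V_8$ by repeatedly pasting along cliques of order at most three, without deleting edges. Proper induced subgraphs of $K_5$ and $V_8$ are planar, so $\cW$ is closed under deleting vertices.

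\begin{definition}
A \emph{canvas} is a tuple $(H,G,S,f)$ in which $H\in\cW$, $G$ is a spanning subgraph of $H$, $S$ is a clique of $H$ with $|S|\le3$, and $f$ is a local girth function for $G$. It is \emph{exceptional} if some vertex $v\notin S$ with $f(v)=2$ is adjacent in $G$ to three vertices of $S$.
\end{definition}

The vertices of $S$ play the role of precoloured vertices, and they need not be adjacent in $G$. Our technical theorem says that the evident obstruction is the only one.

\begin{thm}\label{tech}
If $(H,G,S,f)$ is an unexceptional canvas, then $V(G)\setminus S$ is reducible in $G$.
\end{thm}

\subsection{Outline of Paper}

Suppose for a contradiction that Theorem \ref{tech} is false, and fix a counterexample $(H,G,S,f)$ with $|V(G)|$ minimum. Section 2 describes its structure. In Section 3 we complete the proof of Theorem \ref{tech} and deduce Theorem \ref{class}. We then prove the contraction lemma, Theorem \ref{main} and Corollary \ref{clusters}.

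\section{A Description of Our Minimum Counterexample}

\subsection{Section Overview}

Subsection \ref{ground} shows that no nonempty set disjoint from $S$ is reducible, and sets up a tree-decomposition of $H$. Subsection \ref{planar} shows that a planar part of $G$ with at most three outside neighbours is a single vertex. Subsection \ref{nonplanar} disposes of the pieces $K_5$ and $V_8$. Unless stated otherwise, degrees, neighbours and girths refer to $G$.

\subsection{Groundwork Lemmas}\label{ground}

\begin{lemma}\label{nored}
No nonempty set $B\subseteq V(G)\setminus S$ is reducible. In particular, every vertex $v\notin S$ has degree at least $\ell_G(v)$.
\end{lemma}

\begin{proof}
Suppose that $B$ is reducible. The canvas $(H-B,G-B,S,f)$ is unexceptional, so by minimality $V(G)\setminus(S\cup B)$ is reducible in $G-B$. Perform the corresponding operations in $G-S$, starting from the function $f(v)-|N(v)\cap S|$. The value at a vertex $v\in B$ decreases to $f(v)-|N(v)\setminus B|\ge0$, so the operations remain legal. We can then remove $B$, a contradiction.

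For the second statement, note that $\{v\}$ is reducible whenever $\deg(v)\le f(v)$.
\end{proof}

Since $H\in\cW$, it has a tree-decomposition in which adjacent bags meet in cliques of order at most three and each bag induces $K_5$, $V_8$ or a plane graph. A plane graph with a triangle that has vertices on both sides is obtained by pasting two smaller plane graphs along that triangle. We may therefore assume that every triangle in a plane bag bounds a face.

Root the tree at a node whose bag contains $S$. For a node $t$, let $H_t$ be the graph induced by its bag. Let $S_t$ be the intersection of this bag with the bag of its parent, and let $S_t=S$ at the root. Let $W_t$ be the set of vertices outside $S_t$ that lie in the bag of $t$ or of one of its descendants. All neighbours of vertices in $W_t$ lie in $W_t\cup S_t$.

A \emph{claw} is a vertex $x$ of degree three with $f(x)=2$. A claw has girth at least five. Hence its neighbours are pairwise nonadjacent, and two claws have at most one common neighbour. We call a node $t$ \emph{tame} if either $W_t$ is empty, or $W_t$ consists of a single claw with neighbourhood $S_t$.

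\subsection{Planar Piece Lemmas}\label{planar}

The first lemma concerns an arbitrary graph, and will also be used for graphs with one crossing.

\begin{lemma}\label{two}
Let $F$ be a graph with a local girth function $f'$, let $r_1,r_2$ be distinct vertices of $F$, and let $D\subseteq V(F)\setminus\{r_1,r_2\}$. Suppose that
\begin{enumerate}[(i)]
\item the set $A=\{v\in D:f'(v)=2\}$ is independent, and none of its vertices is adjacent to both $r_1$ and $r_2$; and
\item a planar graph results from adding two adjacent vertices $z,z'$ to $F$, joining $z$ to $r_1$ and $r_2$, and joining $z'$ to all of $D$.
\end{enumerate}
Then $V(F)\setminus\{r_1,r_2\}$ is reducible in $F$ with respect to $f'-\mathbf{1}_D$.
\end{lemma}

\begin{proof}
Embed the graph in (ii). Delete $z'$, and delete the edge $r_1r_2$ if it is present. Take the face that contained $z'$ as the outer face. Its boundary contains $D$ and the path $r_1zr_2$. Subdivide one edge of this path to obtain a plane graph $J$ with an induced path $P=r_1p_2p_3r_2$ in its outer face boundary.

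A cycle through $p_2$ or $p_3$ contains $P$, and so has length at least five. Hence every short cycle of $J$ is a cycle of $F$. It follows that $f'(v)\ge\ell_J(v)-1$ for all $v\in V(F)$, and that the vertices of $A$ have girth at least five in $J$.

Let $h=f'-\mathbf{1}_D$. Then $h=1$ on $A$ and $h\ge2$ elsewhere. Moreover $h\ge3$ at vertices of girth three, and $h=f'$ off the outer face. Theorem \ref{ds} now gives the result.
\end{proof}

Let $B$ and $R$ be disjoint subsets of $V(G)$. We call $(B,R)$ \emph{flat} if
\begin{itemize}
\item $B$ is nonempty and disjoint from $S$, and $|R|\le3$;
\item all neighbours of vertices in $B$ lie in $B\cup R$; and
\item $G[B\cup R]$ stays planar when a new vertex adjacent to all of $R$ is added.
\end{itemize}

\begin{lemma}\label{flat}
If $(B,R)$ is flat, then $B$ consists of a single claw with neighbourhood $R$.
\end{lemma}

\begin{proof}
We first show that for every flat pair $(B,R)$, some vertex $x\in B$ with $f(x)=2$ has three neighbours in $R$. Suppose not. After padding $R$ with new isolated vertices if necessary, write $R=\{r_1,r_2,r_3\}$. We apply Lemma \ref{two} to $F=G[B\cup\{r_1,r_2\}]$ and $D=N(r_3)\cap B$. Two adjacent vertices of $D$ lie in a triangle with $r_3$, so $A$ is independent. The rest of (i) holds by supposition. Condition (ii) follows from flatness, with $r_3$ in the role of $z'$. Thus $B$ is reducible in $G$, contrary to Lemma \ref{nored}.

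Now take such a vertex $x$, and let $z$ be the new vertex in the definition of flatness. Suppose that $G[B]-x$ has a component, with vertex set $B'$. If all of $r_1,r_2,r_3$ had neighbours in $B'$, then $x$, $z$ and $B'$ would form a $K_{3,3}$ minor with $R$. So we may assume that $r_3$ has no neighbour in $B'$. Contracting the edge $zr_3$ shows that $(B',\{r_1,r_2,x\})$ is flat. By the first paragraph, some vertex of $B'$ is adjacent to both $r_1$ and $x$. This puts $x$ in a triangle, although $f(x)=2$. Hence $B=\{x\}$.
\end{proof}

\begin{lemma}\label{planenode}
If $H_t$ is a plane graph and all children of $t$ are tame, then $t$ is tame.
\end{lemma}

\begin{proof}
The set $W_t$ consists of $V(H_t)\setminus S_t$ together with the claws of the children of $t$. The neighbourhoods of these claws are distinct triangles of $H_t$. Let $B$ be obtained from $W_t$ by omitting the claw of a child whose neighbourhood is $S_t$, if there is one. If $B$ is empty, then $t$ is tame.

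Otherwise, draw the claw of each child in $B$ inside the face of $H_t$ bounded by its triangle. The clique $S_t$ still lies on the boundary of a face, so $(B,S_t)$ is flat. By Lemma \ref{flat}, $B$ is a single claw with neighbourhood $S_t$. Two claws cannot have the same neighbourhood, so $W_t=B$.
\end{proof}

\subsection{Nonplanar Piece Lemmas}\label{nonplanar}

\begin{lemma}\label{nonplanenode}
If all children of $t$ are tame, then $H_t$ is neither $V_8$ nor $K_5$.
\end{lemma}

\begin{proof}
Let $X=V(H_t)\setminus S_t$. Every neighbour of a vertex of $X$ lies in $V(H_t)$ or is the claw of a child of $t$. By Lemma \ref{nored}, the vertices of $X$ have degree at least three. Those of degree at most four lie in no triangle, and those of degree three lie in no $4$-cycle.

Suppose that $H_t=V_8$. Since $V_8$ is triangle-free, $|S_t|\le2$ and no child has a claw. Each vertex of $X$ therefore has degree three, and all three of its edges in $V_8$ belong to $G$. The clique $S_t$ meets at most two rungs, and if it meets two they are consecutive. Thus $X$ contains two consecutive rungs. These span a $4$-cycle of $G$, a contradiction.

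Suppose that $H_t=K_5$, and choose distinct vertices $a,b\in X$. For $v\in X$, let $c(v)$ be the number of claws of children that are adjacent to $v$. Each such claw has two further neighbours in $H_t$. These are not adjacent to $v$, and different claws at $v$ give disjoint pairs. Hence
\[
\deg(v)\le(4-2c(v))+c(v)=4-c(v).
\]
It follows that $c(v)\le1$ and that $v$ lies in no triangle. If $c(v)=1$, then $v$ has degree three, has girth at least five, and is adjacent to both vertices of $H_t$ that are not neighbours of its claw.

Assume that $c(a)=1$. Let its claw $x$ have neighbours $a,u_1,u_2$, and let $v_1,v_2$ be the remaining vertices of $H_t$. If $b\in\{u_1,u_2\}$, then $av_1bv_2$ is a $4$-cycle through $a$, which is impossible. So by symmetry $b=v_1$. An edge from $b$ to any of $v_2,u_1,u_2$ would create a short cycle through $a$. Thus $\deg(b)\le1+c(b)\le2$, a contradiction.

Hence $c(a)=0$, and likewise $c(b)=0$. Each of $a,b$ has at least two neighbours among the other three vertices of $H_t$, so they have a common neighbour and are nonadjacent. They then both have exactly those three neighbours. So $a$ has degree three and lies in a $4$-cycle, a contradiction.
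\end{proof}

\section{A Proof of Our Main Theorem}

We first complete the argument of the previous section.

\begin{proof}[Proof of Theorem \ref{tech}]
By Lemmas \ref{planenode} and \ref{nonplanenode} and induction from the leaves, every node is tame. At the root, this says that $V(G)\setminus S$ is either empty or a single claw with neighbourhood $S$. In the first case the canvas is not a counterexample, and in the second it is exceptional.
\end{proof}

From now on, $G$ no longer denotes the counterexample.

\begin{proof}[Proof of Theorem \ref{class}]
We claim that every graph $G$ with no $\Kp$ minor is a subgraph of a member of $\cW$. Graphs on at most four vertices are planar. A larger graph that is not $3$-connected is a subgraph of a graph obtained by pasting two of its proper minors along a clique of order at most two. By induction, we may thus assume that $G$ is $3$-connected.

By Wagner's theorem \cite{W}, every graph with no $K_5$ minor is a subgraph of a graph built from planar graphs and $V_8$ by pasting along cliques of order at most three. Suppose then that $G$ has $K_5$ as a minor. If $G\ne K_5$, Seymour's splitter theorem \cite{Se} implies that $G$ has a $3$-connected minor obtained from $K_5$ by adding an edge or splitting a vertex. The only such graph is $\Kp$. So $G=K_5$, and the claim follows.

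As $\cW$ is closed under deleting vertices, $G$ is a spanning subgraph of a member of $\cW$. Theorem \ref{tech} with $S=\emptyset$ shows that $G$ is weakly $f$-degenerate.

It remains to treat a nonplanar graph $G$ drawn with exactly one crossing. The two crossing edges have distinct ends; call them $ac$ and $bd$. If $ab$ and $cd$ are both edges, then $abdc$ is a $4$-cycle. After exchanging $(a,b)$ with $(c,d)$ if necessary, we may therefore assume that $c$ and $d$ are not adjacent vertices with $f(c)=f(d)=2$.

Apply Lemma \ref{two} to $F=G-ac-bd$, with $\{r_1,r_2\}=\{a,b\}$ and $D=\{c,d\}$. Condition (i) holds because $ac,bd\notin E(F)$. For (ii), split the crossing point into a vertex $z$ joined to $a,b$ and an adjacent vertex $z'$ joined to $c,d$. The lemma shows that $V(G)\setminus\{a,b\}$ is reducible in $G$. So we may perform $\mathsf{Del}(a)$ and $\mathsf{Del}(b)$, and then remove the remaining vertices.
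\end{proof}

We turn to graph polynomials. For a field $\F$ and a positive integer function $\ell$ on $V(G)$, let
\[
R_\ell=\F[x_v:v\in V(G)]\big/\big(x_v^{\ell(v)}:v\in V(G)\big).
\]
The monomials in which each $x_v$ has exponent less than $\ell(v)$ form a basis of $R_\ell$. Hence if $P_G\ne0$ in $R_\ell$ over some field, then $G$ is $\ell$-Alon--Tarsi.

That weak degeneracy bounds the Alon--Tarsi number was proved in \cite{ZZZ}. We need this in every characteristic, so we include a proof.

\begin{lemma}\label{field}
If $G$ is weakly $f$-degenerate, then $P_G\ne0$ in $R_{f+1}$ over every field.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$, the case of the empty graph being trivial. Let the first operation remove $v$ and produce the function $f'$. Let $N'$ be the set of neighbours of $v$ whose value it lowers. We claim that
\[
Q=x_v^{f(v)}\Big(\prod_{u\in N'}x_u\Big)P_{G-v}
\]
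is a multiple of $P_G$ in $R_{f+1}$.

We have $x_v^{f(v)}(x_v-x_u)=-x_v^{f(v)}x_u$ in this ring. If the operation is $\mathsf{Del}(v)$, it follows that $Q=\pm x_v^{f(v)}P_G$. Suppose it is $\mathsf{DelSave}(v,w)$, and let $j=f(w)+1\le f(v)$. Then $x_v-x_w$ divides $x_v^j-x_w^j=x_v^j$, and so it divides $x_v^{f(v)}$. Thus $x_v^{f(v)}P_{G-vw}=\pm Q$ is a multiple of $P_G$. This proves the claim.

By induction, $P_{G-v}$ has a monomial with nonzero coefficient whose exponents are at most $f'$. The corresponding monomial of $Q$ has exponents at most $f$. Hence $Q\ne0$, and so $P_G\ne0$.
\end{proof}

The next lemma is the source of the shorter lists.

\begin{lemma}\label{contract}
Let $\F$ have characteristic $p$, and let $q$ be a power of $p$. Let $X\subseteq V(G)$ be a nonempty set on which $\ell$ is constantly $q$, such that no vertex outside $X$ has two neighbours in $X$. Obtain $G'$ from $G$ by deleting the edges of $G[X]$ and identifying $X$ to a single vertex $y$, and set $\ell(y)=q$. If $P_{G[X]}$ and $P_{G'}$ are nonzero in their respective rings $R_\ell$, then so is $P_G$.
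\end{lemma}

\begin{proof}
Regard $y$ as a vertex of $X$, and put $\xi_w=x_w-x_y$ for $w\in X\setminus\{y\}$. Since $q$ is a power of $p$, we have $\xi_w^q=x_w^q-x_y^q$. So the elements $x_w^q$ with $w\in X$ generate the same ideal as $x_y^q$ and the elements $\xi_w^q$. Writing $R_\ell(G)$ and $R_\ell(G')$ for the rings of the two graphs, we obtain
\begin{equation}\label{ring}
R_\ell(G)=R_\ell(G')\big[\xi_w:w\in X\setminus\{y\}\big]\big/\big(\xi_w^q:w\in X\setminus\{y\}\big).
\end{equation}

The polynomial $P_{G[X]}$ is a product of differences of variables, so it is a homogeneous polynomial in the $\xi_w$ alone. By hypothesis, it has a monomial $\prod\xi_w^{\alpha_w}$ with coefficient $\lambda\ne0$ and all $\alpha_w\le q-1$. Let
\[
M=\prod_w\xi_w^{q-1-\alpha_w}\qquad\text{and}\qquad\Delta=\prod_w\xi_w^{q-1}.
\]
By homogeneity, every other monomial of $P_{G[X]}$ has exponent greater than $\alpha_w$ at some $w$. Therefore $MP_{G[X]}=\lambda\Delta$ in $R_\ell(G)$.

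Let $P^*$ be the product of the factors of $P_G$ that come from edges outside $G[X]$. Since $\xi_w\Delta=0$ for every $w$, we may replace each $x_w$ with $w\in X$ by $x_y$ in the product $\Delta P^*$. This turns $P^*$ into $\pm P_{G'}$. Hence
\[
MP_G=\pm\lambda\,\Delta\,P_{G'}.
\]
By \eqref{ring}, $R_\ell(G)$ is a free $R_\ell(G')$-module with a basis containing $\Delta$. So the right-hand side is nonzero, and thus $P_G\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of $3$, $4$ and $5$ is a prime power. Work over $\F_p$, where $p$ is the prime dividing $q$.

Give each vertex of $G/\cP$ the value $\ell$ that $\ell_\cP$ takes on the corresponding part. By (P3), we have $\ell\ge\ell_{G/\cP}$. Theorem \ref{class} and Lemma \ref{field} then show that $P_{G/\cP}\ne0$ in $R_\ell$. By (P1) and Lemma \ref{field}, we also have $P_{G[X]}\ne0$ in $R_q$ for every part $X$.

The graph $G/\cP$ arises from $G$ by identifying the parts with more than one vertex, one part at a time. By (P2), each step satisfies the condition on neighbours in Lemma \ref{contract}. Applying that lemma to the steps in reverse order gives $P_G\ne0$ in $R_{\ell_\cP}$. Hence $G$ is $\ell_\cP$-Alon--Tarsi.
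\end{proof}

\begin{proof}[Proof of Corollary \ref{clusters}]
Let $\cP$ consist of the vertex sets of the $(q-1)$-degenerate isolated clusters, together with singletons for all other vertices.

An isolated cluster is an induced subgraph, since an extra edge with both ends in it would lie in a cycle with only one long edge. So (P1) holds. The parts induce connected graphs, and none of these contains a long edge. Two edges between the same two parts would therefore extend to a cycle of $G$ that meets an isolated cluster, is not contained in it, and has at most two long edges. So (P2) holds. In the same way, a short cycle of $G/\cP$ through a contracted cluster would lift to such a cycle with at most four long edges. So every contracted cluster has girth at least five in $G/\cP$, which gives (P3).

It also follows that every short cycle of $G/\cP$ is a cycle of $G$, and hence that $\ell_\cP\le\ell$. Finally, $G/\cP$ is a minor of $G$, and so it has no $\Kp$ minor. Theorem \ref{main} completes the proof.
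\end{proof}

\end{document}
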